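# Optimal nonasymptotic bounds for vector quantization in Hilbert spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under a margin condition, Levrard [*Ann. Statist.* **43** (2015) 592–619] bounded the excess distortion of an empirically optimal $k$-point quantizer by a multiple of $\kappa_0(k+\log|\bar{\mathcal M}|)/n$. Here $\kappa_0$ depends on the source and $|\bar{\mathcal M}|$ counts the optimal codebooks. Under the same condition, we replace $k+\log|\bar{\mathcal M}|$ by $\log k$, and show that no estimator can dispense with this logarithm.

More precisely, over sources with a fixed margin and a small separation factor $\varepsilon$, the minimax excess distortion has order $1\wedge\sqrt{k\log k/n}$ until $n$ reaches the order of $k\log k/\varepsilon^2$. It then drops to $k/n$, up to an exponentially small term. In particular, the distribution-free minimax rate in a Hilbert space is $\sqrt{k\log k/n}$, and not $\sqrt{k/n}$. The lower bounds use algebraic geometry codes.

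## 1. Introduction

Let $P$ be a distribution supported in the ball of radius $M$ of a separable Hilbert space $\mathcal H$. Quantization summarizes $P$ by a codebook $\mathbf c=(c_1,\dots,c_k)\in\mathcal H^k$, whose distortion and loss are
$$R(\mathbf c)=\int\min_{j\le k}\|y-c_j\|^2\,dP(y),\qquad \ell(\mathbf c)=R(\mathbf c)-\inf R .$$
Given an independent sample $X_1,\dots,X_n$ from $P$, the usual estimator is a minimizer $\hat{\mathbf c}_n$ of the empirical distortion.

Without further assumptions, $\mathbb E\ell(\hat{\mathbf c}_n)$ is at most of order $M^2k/\sqrt n$ [5]. The dependence on $k$ was reduced to $\sqrt k$, up to logarithms, in [9] and [2]. The best known rate is $M^2\sqrt{k\log k/n}$, due to Cohen-Addad, Lattanzi and Schwiegelshohn [7]. The best known minimax lower bound, of order $M^2\sqrt{k/n}$ in high dimension, goes back to Bartlett, Linder and Lugosi [4].

Regular sources allow faster rates, as shown in finite dimension in [17] and [1]. Levrard [15] introduced a margin condition that makes sense in any Hilbert space. Under this condition, his main theorem gives, with probability at least $1-e^{-x}$,
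$$\ell(\hat{\mathbf c}_n)\le C\kappa_0M^2\,\frac{k+\log|\bar{\mathcal M}|+x}{n}.\tag{1}$$
The quantities involved are defined in Section 2. He later proved [16] that, for large $n$,
$$\mathbb E\ell(\hat{\mathbf c}_n)\le CM^2\,\frac{k+\log|\bar{\mathcal M}|}{n\,p_{\min}},\tag{2}$$
where $p_{\min}\le 1/k$ is the smallest mass of an optimal cell. The minimax lower bound of [16] has order $M^2k/n$, which leaves a gap of at least a factor $k$.

This paper closes both the gap in the fast rate and the gap in the distribution-free rate. The numerator in (1) is reduced to $\log k+x/k$, and the factor $1/p_{\min}$ is removed from (2). A two-step estimator also removes $\log|\bar{\mathcal M}|$, which is shown to be impossible for $\hat{\mathbf c}_n$. Finally, we prove a minimax lower bound of order $M^2\sqrt{k\log k/n}$. For small separation factors, it remains valid up to the sample size at which our fast rate begins.

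Section 2 recalls the margin condition and gives two of its consequences. The results are stated in Section 3 and proved in Section 4.

## 2. Notation and definitions

The letter $C$ denotes positive absolute constants, and $\lesssim$, $\gtrsim$, $\asymp$ denote comparisons up to such constants. We write $[m]=\{1,\dots,m\}$ and $|\mathbf u|_\infty=\max_j\|u_j\|$. A distribution is *$M$-bounded* if it is supported in the closed ball $\mathcal B(0,M)$. We assume that $k\ge2$ and that the support of $P$ has more than $k$ points.

Put $\gamma(\mathbf c,y)=\min_j\|y-c_j\|^2$. Let $P_n$ be the empirical measure, and let $\hat R_n(\mathbf c)=P_n\gamma(\mathbf c,\cdot)$. The codebook $\hat{\mathbf c}_n$ is any minimizer of $\hat R_n$ with code points in the convex hull of the sample. This last requirement is automatic if the sample takes at least $k$ values.

Let $\mathcal M$ be the set of optimal codebooks, and let $\bar{\mathcal M}$ contain one representative of each up to relabeling. Let $V_j(\mathbf c)$ be the closed Voronoi cell of $c_j$, and set
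$$N_{\mathbf c}=\bigcup_{i\ne j}V_i(\mathbf c)\cap V_j(\mathbf c),\qquad B=\inf_{\mathbf c^*\in\mathcal M,\,i\ne j}\|c_i^*-c_j^*\|,\qquad p_{\min}=\inf_{\mathbf c^*\in\mathcal M,\,j}P(V_j(\mathbf c^*)).$$
For bounded $P$, the set $\mathcal M$ is nonempty and $B,p_{\min}>0$. Moreover, for $\mathbf c^*\in\mathcal M$, we have $P(N_{\mathbf c^*})=0$ and each $c_j^*$ is the mean of its cell [15, Section 2]. The next two definitions come from [15].

**Definition 2.1 (Margin condition).** An $M$-bounded distribution satisfies the margin condition with radius $r_0>0$ if, for every $\mathbf c^*\in\mathcal M$ and $0\le t\le r_0$,
$$P\{y:d(y,N_{\mathbf c^*})\le t\}\le\frac{Bp_{\min}}{128M^2}\,t .$$

**Definition 2.2.** A distribution is *$\varepsilon$-separated* if every local minimizer of $R$ outside $\mathcal M$ has loss at least $\varepsilon$.

Under the margin condition, $\mathcal M$ is finite and $P$ is $\varepsilon$-separated for some $\varepsilon>0$ [15, Proposition 2.2]. Set
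$$r_*=\frac{Br_0}{4M}\le M,\qquad \bar\varepsilon=\varepsilon\wedge\frac{p_{\min}r_*^2}{4},\qquad \kappa_0=\frac{4kM^2}{\bar\varepsilon}.$$
This $\kappa_0$ is the constant in (1). It is shown in [15, Section 4.2] that a codebook in $\mathcal B(0,M)^k$ at Euclidean distance at least $r_*/\sqrt2$ from $\mathcal M$ has loss at least $\bar\varepsilon$. Hence, for $\mathbf c\in\mathcal B(0,M)^k$,
$$\ell(\mathbf c)<\bar\varepsilon\quad\Longrightarrow\quad|\mathbf c-\mathbf c^*|_\infty\le r_*\ \text{ for some }\mathbf c^*\in\mathcal M.\tag{3}$$

We measure the displacement of each code point against the mass of its own cell. Given $\mathbf c^*\in\mathcal M$, write $p_j=P(V_j(\mathbf c^*))$ and $\|\mathbf u\|_p^2=\sum_jp_j\|u_j\|^2$.

**Proposition 2.1.** *Suppose that $P$ satisfies the margin condition.*

(i) *If $\mathbf c^*\in\mathcal M$, $\mathbf c\in\mathcal B(0,M)^k$ and $|\mathbf c-\mathbf c^*|_\infty\le r_*$, then $\frac34\|\mathbf c-\mathbf c^*\|_p^2\le\ell(\mathbf c)\le\|\mathbf c-\mathbf c^*\|_p^2$.*

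(ii) *We have $\log|\mathcal M|\lesssim k(M/r_*)^2\log(1/p_{\min})$. In particular, $\log|\mathcal M|\lesssim\kappa_0$.*

## 3. Results

### 3.1. Risk bound

Besides $\hat{\mathbf c}_n$, we consider a two-step estimator with a radius $\rho>0$. Let $\tilde{\mathbf c}$ be the empirically optimal codebook for the first half of the sample. Let $\check{\mathbf c}_n$ minimize the empirical distortion of the second half over $\{\mathbf c\in\mathcal B(0,M)^k:|\mathbf c-\tilde{\mathbf c}|_\infty\le\rho\}$.

**Theorem 3.1.** *Suppose that $P$ satisfies the margin condition and is $\varepsilon$-separated. For $x>0$, each of the following holds with probability at least $1-e^{-x}$, where $C_0$ is an absolute constant.*

(i) *For every $n$,*
$$\ell(\hat{\mathbf c}_n)\lesssim\kappa_0M^2\,\frac{\log k+x/k}{n}.$$

(ii) *If $n\bar\varepsilon^2\ge C_0M^4(k\log k+x)$, then*
$$\ell(\hat{\mathbf c}_n)\lesssim M^2\,\frac{k+\log|\bar{\mathcal M}|+x}{n}.$$

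(iii) *If $\rho\le r_*/2$ and $n(\varepsilon\wedge p_{\min}\rho^2/2)^2\ge C_0M^4(k\log k+x)$, then*
$$\ell(\check{\mathbf c}_n)\lesssim M^2\,\frac{k+x}{n}.$$

Part (i) concerns the same estimator and the same hypothesis as (1). It gains a factor of order at least $k/\log k$, whatever the parameters. Part (ii) gains the factor $1/p_{\min}\ge k$ over (2). It also lowers the required order of $n\bar\varepsilon^2/M^4$ from $k^2$ in [16] to $k\log k$.

### 3.2. Minimax lower bound

Let $\mathcal H$ be infinite dimensional, normalize $M=1$, and fix a small enough absolute constant $a>0$. Let $\mathcal D_k(\varepsilon)$ consist of the $\varepsilon$-separated distributions that satisfy the margin condition with
$$r_0=a,\qquad B\ge a,\qquad p_{\min}\ge a/k .$$
Define
$$\mathcal R_n(k,\varepsilon)=\inf_{\hat{\mathbf c}}\ \sup_{P\in\mathcal D_k(\varepsilon)}\mathbb E\ell(\hat{\mathbf c}),$$
where the infimum is over all estimators based on $n$ observations.

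**Theorem 3.2.** *There is an absolute constant $C_1$ such that the following holds for $k\ge C_1$ and $0<\varepsilon\le k^{-C_1}$.*

(i) *If $n\varepsilon^2\le k\log k/C_1$, then*
$$\mathcal R_n(k,\varepsilon)\asymp 1\wedge\sqrt{\frac{k\log k}{n}} .$$

(ii) *If $n\varepsilon^2\ge C_1k\log k$, then*
$$\frac kn+\varepsilon e^{-C_1n\varepsilon^2}\ \lesssim\ \mathcal R_n(k,\varepsilon)\ \lesssim\ \frac kn+\varepsilon e^{-n\varepsilon^2/C_1}.$$

The term $k/n$ in the lower bound of (ii) is due to Levrard [16].

At the largest $n$ allowed in (i), the minimax risk has order $\varepsilon\asymp\kappa_0\log k/n$. Thus no estimator can improve the factor $\log k$ in Theorem 3.1(i), or the order of the sample size required in Theorem 3.1(ii) and (iii). For comparison, in high dimension Proposition 3.1 of [15] gives a loss $\sqrt{k/n}$ at separation $1/\sqrt{kn}$. Here the loss is larger, and the separation can be as large as the loss itself.

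Letting $\varepsilon$ tend to zero, and using the upper bound of [7] (see Proposition 4.1), determines the distribution-free rate.

**Corollary 3.1.** *If $\mathcal H$ is infinite dimensional, $k\ge C_1$ and $n\ge1$, then*
$$\inf_{\hat{\mathbf c}}\ \sup_{P\ M\text{-bounded}}\mathbb E\ell(\hat{\mathbf c})\asymp M^2\left(1\wedge\sqrt{\frac{k\log k}{n}}\right).$$

Our distributions have finite support in dimension $O(k\log k)$, so they say nothing about a fixed small dimension. Also, Theorem 3.2 does not cover $k^{-C_1}<\varepsilon\lesssim1/k$. Theorem 3.1 applies in that range, but we do not prove that its threshold is sharp there.

### 3.3. An example with many optimal codebooks

On $\mathcal D_k(\varepsilon)$, Proposition 2.1 gives $\log|\bar{\mathcal M}|\lesssim k\log k$. Theorem 3.1(ii) then yields the rate $k\log k/n$ for $\hat{\mathbf c}_n$, and this rate is attained.

**Proposition 3.1.** *For infinitely many $k$, there are $\varepsilon>0$ and $P\in\mathcal D_k(\varepsilon)$ such that*
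$$\liminf_{n\to\infty}n\,\mathbb E\ell(\hat{\mathbf c}_n)\gtrsim k\log k .$$

The term $\log|\bar{\mathcal M}|$ therefore cannot be deleted from Theorem 3.1(ii). In the fast regime, empirical risk minimization can miss the minimax rate by a factor $\log k$.

## 4. Proofs

By scaling, we take $M=1$ in Sections 4.1 and 4.2. We use standard concentration, symmetrization, contraction and chaining inequalities as found in [6, 14].

### 4.1. Proof of Proposition 2.1

**Lemma 4.1.** (i) *The convex hull of $N$ points of $\mathcal B(0,1)$ is covered by $\binom{N+r-1}{r}\le N^r$ balls of radius $r^{-1/2}$, for every integer $r\ge1$.*

(ii) *For every $1$-bounded distribution $Q$ and every $N$, there is a set $F\subset\mathcal B(0,1)$ of at most $N$ points with the following property. If $Q(A)>0$, then the $Q$-mean of $A$ is within $4/(Q(A)\sqrt N)$ of $\operatorname{conv}F$.*

*Proof.* Part (i) is Maurey's argument. A point of the hull is the mean of a distribution on the $N$ points, and an average of $r$ independent draws has mean squared error at most $1/r$.

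For (ii), symmetrization and contraction show that some $N$-sample $F$ from $Q$, with empirical measure $Q_N$, satisfies
$$\sup_{\|v\|\le1,\,|b|\le1}(Q-Q_N)(\langle v,\cdot\rangle-b)_+\le4/\sqrt N .$$
Suppose that the mean of $A$ is at distance $t$ from $\operatorname{conv}F$. A separating hyperplane gives a function of the above form that vanishes on $F$ and has $Q$-integral at least $tQ(A)$. ∎

Let $\mathbf u=\mathbf c-\mathbf c^*$ with $|\mathbf u|_\infty\le r_*$. For $y\in V_i(\mathbf c^*)\cap\mathcal B(0,1)$, write
$$\gamma(\mathbf c,y)-\gamma(\mathbf c^*,y)=\|u_i\|^2-2\langle u_i,y-c_i^*\rangle-g_{\mathbf c}(y),\tag{4}$$
where $g_{\mathbf c}(y)=\|y-c_i\|^2-\gamma(\mathbf c,y)\ge0$. If $g_{\mathbf c}(y)>0$, then $y\in V_j(\mathbf c)$ for some $j\ne i$, and
$$g_{\mathbf c}(y)+\big(\|y-c_j^*\|^2-\|y-c_i^*\|^2\big)\le4\|u_i\|+4\|u_j\|\le8|\mathbf u|_\infty .$$
The bracket equals $2\|c_i^*-c_j^*\|$ times the distance from $y$ to the bisector of $c_i^*$ and $c_j^*$. It is therefore at least $2B\,d(y,N_{\mathbf c^*})$. Hence
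$$0\le g_{\mathbf c}(y)\le8|\mathbf u|_\infty\,\mathbf 1\{d(y,N_{\mathbf c^*})\le4|\mathbf u|_\infty/B\}.\tag{5}$$
By the margin condition, the right side has $P$-integral at most $p_{\min}|\mathbf u|_\infty^2/4\le\|\mathbf u\|_p^2/4$. The linear term in (4) has integral zero. This proves (i).

For (ii), apply Lemma 4.1 to $P$ with $N=\lceil(16/(p_{\min}r_*))^2\rceil$ and $r=\lceil16/r_*^2\rceil$. All optimal code points lie in a union of at most $(e+eN/r)^r\le(C/p_{\min}^2)^r$ balls of radius $r_*/2$. By (i), two optimal codebooks whose respective code points lie in the same balls are equal. This gives the first bound, and the second follows from $\log(1/p_{\min})\le1/p_{\min}$. ∎

### 4.2. Proof of Theorem 3.1

We combine a global estimate with a local one. The rate in the global estimate is that of [7]. We prove it here because a deviation inequality is needed.

**Proposition 4.1.** *For every $1$-bounded $P$, with probability at least $1-e^{-x}$,*
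$$\ell(\hat{\mathbf c}_n)\lesssim\sqrt{(k\log k+x)/n}.$$

**Proposition 4.2.** *Assume the margin condition and fix $\mathbf c^*\in\mathcal M$. With probability at least $1-e^{-x}$, every $\mathbf c\in\mathcal B(0,1)^k$ with $|\mathbf c-\mathbf c^*|_\infty\le r_*$ and $\hat R_n(\mathbf c)\le\hat R_n(\mathbf c^*)$ satisfies $\ell(\mathbf c)\lesssim(k+x)/n$.*

Replacing $x$ by $x+C$ changes only the constants, so we may freely intersect a bounded number of such events.

Under the condition of (ii), Proposition 4.1 and (3) place $\hat{\mathbf c}_n$ within $r_*$ of an optimal codebook. Apply Proposition 4.2 at level $x+\log|\bar{\mathcal M}|$ to every element of $\bar{\mathcal M}$. This proves (ii).

Under the same condition, (i) follows from (ii), since $k+\log|\bar{\mathcal M}|\lesssim\kappa_0$. If the condition fails, (i) follows from Proposition 4.1, because then
$$\sqrt{\frac{k\log k+x}{n}}\le\sqrt{C_0}\,\frac{k\log k+x}{n\bar\varepsilon}.$$

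For (iii), Proposition 4.1 gives $\ell(\tilde{\mathbf c})<\varepsilon\wedge p_{\min}\rho^2/2\le\bar\varepsilon$. By (3) and Proposition 2.1(i), some $\mathbf c^*\in\mathcal M$ satisfies $|\tilde{\mathbf c}-\mathbf c^*|_\infty\le\rho$. The set searched in the second step contains $\mathbf c^*$ and lies within $2\rho\le r_*$ of it. Since $\mathbf c^*$ depends only on the first half of the sample, Proposition 4.2 applies conditionally to the second half, without a union bound. ∎

#### 4.2.1. Proof of Proposition 4.1

We start from the estimate of [5],
$$\mathbb E\sup_{\mathbf c\in\mathcal B(0,1)^k}|(P-P_n)\gamma(\mathbf c,\cdot)|\lesssim k/\sqrt n .\tag{6}$$
Let $P_n'$ be the empirical measure of an independent sample $X_1',\dots,X_n'$. Put $Q=(P_n+P_n')/2$ and $\tau=C(k+\sqrt x)/\sqrt n$. Let $\mathcal C_Q$ be the set of codebooks with code points in $\operatorname{conv}(\operatorname{supp}Q)$ and with loss at most $\tau$ under $Q$. By (6) and bounded differences, $\hat{\mathbf c}_n\in\mathcal C_Q$ with probability at least $1-2e^{-x}$.

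We claim that the $L^2(Q)$ covering numbers of $\{\gamma(\mathbf c,\cdot):\mathbf c\in\mathcal C_Q\}$ satisfy
$$\log\mathcal N(Ct)\lesssim\frac kt\log\frac{k(1+x)}{t},\qquad0<t\le\tfrac12 .\tag{7}$$

First consider codebooks in $(\operatorname{conv}F)^k$, for a finite set $F\subset\mathcal B(0,1)$. Let $s=2\log(ek)$ and $\|u\|_*=\|\langle u,\cdot\rangle\|_{L^s(Q)}$. A standard Gaussian vector $G$ in the span of $F$ has $\mathbb E\|G\|_*\le\sqrt s$.

Cover $\operatorname{conv}F$ as in Lemma 4.1(i), with $r=\lceil1/t\rceil$. By the dual Sudakov inequality [14, Section 3.3], each ball splits into $\exp(Cs/(rt^2))$ pieces of $\|\cdot\|_*$-diameter at most $t$. Split each piece into $\lceil1/t\rceil$ further pieces on which $\|u\|^2$ varies by at most $t$.

If the respective code points of two codebooks lie in the same pieces, their contrasts are within $t+2k^{1/s}t\le5t$ in $L^2(Q)$. The logarithm of the covering number of this class at scale $5t$ is thus at most $Ckt^{-1}\log(k|F|)$.

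If $\tau>t^4/k$, then $\log(2n)\lesssim\log(k(1+x)/t)$, and the choice $F=\operatorname{supp}Q$ gives (7).

Otherwise, take $F$ from Lemma 4.1(ii) with $N=\lceil16k^2/t^6\rceil$. Let $\mathbf c\in\mathcal C_Q$ have a Voronoi partition with $Q$-masses $q_j$ and means $\bar c_j$. Then $\sum_jq_j\|c_j-\bar c_j\|^2\le\tau$. Consequently, every $c_j$ with $q_j\ge t^2/k$ is within $2t$ of $\operatorname{conv}F$. Project these code points onto $\operatorname{conv}F$, and replace the others by copies of one of the projections. The contrast changes by at most $8t$ outside a set of mass at most $t^2$, hence by at most $12t$ in $L^2(Q)$. This proves (7).

Now condition on the unordered pairs $\{X_i,X_i'\}$. Then $\mathcal C_Q$ is fixed, and $(P_n'-P_n)\gamma(\mathbf c,\cdot)$ is a Rademacher process. By (7) and Dudley's tail bound, its supremum over $\mathcal C_Q$ is, with probability at least $1-e^{-x}$, at most
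$$C\sqrt{\frac{k\log(k(1+x))+x}{n}}\lesssim\sqrt{\frac{k\log k+x}{n}} .$$
Finally,
$$\ell(\hat{\mathbf c}_n)\le(P-P_n')\gamma(\hat{\mathbf c}_n,\cdot)+(P_n'-P_n)\gamma(\hat{\mathbf c}_n,\cdot)+(P_n-P)\gamma(\mathbf c^*,\cdot),$$
and Hoeffding's inequality bounds the first and last terms by $C\sqrt{x/n}$. ∎

#### 4.2.2. Proof of Proposition 4.2

Write $V_j=V_j(\mathbf c^*)$. We control the empirical means of the three terms in (4), each on an event of probability at least $1-e^{-x}$.

*The quadratic term.* Bernstein's inequality, applied to the $2^k$ unions of cells, gives $\sum_j(\frac34p_j-P_n(V_j))_+\lesssim(k+x)/n$. Since $|\mathbf u|_\infty\le1$,
$$\sum_jP_n(V_j)\|u_j\|^2\ge\tfrac34\|\mathbf u\|_p^2-C(k+x)/n .$$

*The linear term.* Put $L(\mathbf u)=\sum_j\langle u_j,P_n((y-c_j^*)\mathbf 1_{V_j})\rangle$. The variance of $P$ conditioned on a cell is at most $1$, so the Cauchy–Schwarz inequality gives
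$$\mathbb E\sup_{\|\mathbf u\|_p\le t}|L(\mathbf u)|\le t\sqrt{k/n}.$$
On $\{\|\mathbf u\|_p\le t,\ |\mathbf u|_\infty\le1\}$, the functions being averaged are centered, are bounded by $2$, and have variance at most $4t^2$. By Bousquet's inequality, the supremum of $|L|$ on this set is at most $C(t\sqrt{(k+x)/n}+x/n)$.

Take $t^2$ to be a large enough multiple of $(k+x)/n$, so that this bound is at most $t^2/16$. By homogeneity, $|L(\mathbf u)|\le\|\mathbf u\|_p^2/16$ whenever $\|\mathbf u\|_p\ge t$ and $|\mathbf u|_\infty\le1$.

*The boundary term.* Let $F$ and $F_n$ be the true and empirical distribution functions of the real variable $d(X_1,N_{\mathbf c^*})$. If $N_i$ counts how many of $n$ independent uniform variables fall in $[0,i/n]$, then
$$\mathbb P(N_i\ge2i+x)\le e^{-2i-x}\,\mathbb Ee^{N_i}\le e^{-(3-e)i-x}.$$
Summing over $i\ge1$ and using the quantile transform, we obtain $F_n\le2F+C(1+x)/n$ everywhere. By (5), simultaneously for all the codebooks considered,
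$$P_ng_{\mathbf c}\le\tfrac12\|\mathbf u\|_p^2+C(1+x)/n .$$

Thus either $\|\mathbf u\|_p\le t$, or
$$0\ge\hat R_n(\mathbf c)-\hat R_n(\mathbf c^*)\ge\left(\tfrac34-\tfrac18-\tfrac12\right)\|\mathbf u\|_p^2-C(k+x)/n .$$
In both cases, $\ell(\mathbf c)\le\|\mathbf u\|_p^2\lesssim(k+x)/n$. ∎

### 4.3. Proof of Theorem 3.2

The upper bound in (i) follows from Proposition 4.1.

For the upper bound in (ii), use $\check{\mathbf c}_n$ with $\rho=a^2/8$, noting that $\varepsilon\le p_{\min}\rho^2/2$. On $\{\ell(\tilde{\mathbf c})<\varepsilon\}$, its conditional expected loss is $O(k/n)$, as in the proof of Theorem 3.1(iii). On the complement, it is at most $\ell(\tilde{\mathbf c})+Ck/\sqrt n$, by (6).

Proposition 4.1 gives $\mathbb P(\ell(\tilde{\mathbf c})\ge t)\le e^{-nt^2/C}$ for $t\ge\varepsilon$. The complement therefore contributes at most $C\sqrt k\,\varepsilon e^{-n\varepsilon^2/C}$. The factor $\sqrt k$ is absorbed because $n\varepsilon^2\ge C_1k\log k$.

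Levrard [16, Section 3] proves a minimax lower bound of order $k/n$ for $n\ge k$. In infinite dimension it holds over sources satisfying the margin condition with $B,r_0\gtrsim1$ and $p_{\min},\varepsilon\gtrsim1/k$. These sources belong to our class.

It remains to prove the lower bound in (i) and the exponential lower bound in (ii). We build a point set with $e^{\Omega(k\log k)}$ exactly optimal partitions, and tilt the masses toward one of them. We then add very light atoms that isolate it. Throughout, $k$ is large, $o(1)$ refers to $k\to\infty$, and the constants $C$ do not depend on $C_1$.

#### 4.3.1. A configuration of lines

Fix $q=2^{40}$ and $\eta=2^{-17}$.

**Lemma 4.2.** *For every large $k$ there exist an integer $m\asymp\log k$, a finite set $Z$ with $|Z|\ge k$, a positive semidefinite kernel $K$ on $Z$ with unit diagonal, and a family of subsets of $Z$, called tracks, with the following properties. Call two distinct points aligned if they share a track.*

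(a) *Two points share at most one track. A point outside a track is aligned with at most one of its points.*

(b) *For distinct points, $K\le\frac12+\eta$. For distinct nonaligned points, $K\le\frac12-1000\eta$.*

(c) *A track has either at most $m/2$ points or exactly $m$ points. In the second case there is $\zeta\le\frac12$ such that the restriction of $K$ to the track has off-diagonal entries in $[\zeta,\zeta+\eta]$ and all row sums equal to $m(\zeta+(1-\zeta)/q)$. Either $\zeta=\frac12$, in which case the track is called a line, or $\frac12-\zeta\gtrsim1/m$.*

(d) *There is $Z'\subset Z$, with $k/4\le|Z'|\le k/2$, that has at least $2^{|Z'|/2}$ subsets $S$ for which both $S$ and $Z'\setminus S$ are disjoint unions of lines.*

The pigeonhole argument on divisor classes below comes from Ashikhmin, Barg and Vlăduţ [3]. Passing to a coset is the device behind locally dense codes [8]. Related codes were used to build Euclidean configurations in [13]. For the basic facts on function fields, see [18]. We also need the following two results.

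* There is a sequence of function fields over $\mathbb F_q$ whose genera $g$ tend to infinity with bounded consecutive ratios, and which have at least $(\sqrt q-1)g$ rational places [11].
* For $\sigma,\beta>0$ there is $b_0>0$ such that the following holds for large $N$. Suppose that an $m$-uniform hypergraph on $N$ vertices has $2\le m\le b_0\log N$, all degrees $(1\pm N^{-\sigma})D$, and all codegrees at most $N^{-\sigma}D$. Then it has a matching covering at least $N/(1+\beta)$ vertices. This follows by taking the largest color class in [12, Theorem 2].

*Proof.* For a field of the above sequence, put
$$d=2^{19}g,\qquad b=4g=\eta d,\qquad r=1002b .$$
Choose the largest $g$ with $2^{41d}\le k/4$, so that $d\asymp\log k$. Fix distinct rational places $\mathfrak p_1,\dots,\mathfrak p_d,\mathfrak p_\infty$, and write $\mathscr L(\cdot)$ for Riemann–Roch spaces. If the support of a divisor $D$ avoids $\mathfrak p_1,\dots,\mathfrak p_d$, then a nonzero element of $\mathscr L(D)$ vanishes at no more than $\deg D$ of these places.

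*The slopes.* The class number is at most $(1+\sqrt q)^{2g}\le q^{2g}$. Hence at least $\binom d{d/2}q^{-2g}$ of the divisors $\sum_{i\in I}\mathfrak p_i$ with $|I|=d/2$ lie in one class. Represent this class by a divisor $G$ whose support avoids our $d+1$ places. For each of these sets $I$, choose $u_I\in\mathscr L(G)$ with divisor $\sum_{i\in I}\mathfrak p_i-G$.

The subspace $\mathscr L(G-r\mathfrak p_\infty)$ has codimension at most $r$ in $\mathscr L(G)$. One of its cosets therefore contains a set $U$ of functions $u_I$ with
$$|U|\ge\binom d{d/2}q^{-4010g}\ge2^{d/2}.$$
Fix $w\in U$. It has neither a zero nor a pole at $\mathfrak p_\infty$.

*The points.* Let $m\asymp d$ be a power of two, with $m/d$ below a small absolute constant. Let $\mathcal X$ be an additive subgroup of $\mathscr L(2g\mathfrak p_\infty)$ of order $m$ that contains $\mathbb F_q$. Put $\mathcal Y=\mathscr L(G-(r-b)\mathfrak p_\infty)$ and
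$$Z_0=\{(x,y,y'):\ x\in\mathcal X,\ y-xw\in\mathcal Y,\ y'-x^2w\in\mathcal Y\}.$$
This is an additive group, because the characteristic is two. Its order $N$ is at most $2^{41d}$.

Let $K(z_1,z_2)$ be the fraction of the places $\mathfrak p_1,\dots,\mathfrak p_d$ at which the pairs $(y,y')$ of $z_1$ and $z_2$ agree. This kernel is positive semidefinite. The tracks are the cosets of the nonzero subgroups
$$T_u=\{(x,xu,x^2u):x\in\mathcal X\}\cap Z_0,$$
where $u$ ranges over the function field.

*Property (a).* Distinct subgroups $T_u$ meet only at zero. Suppose that three nonzero elements $(x_i,x_iu_i,x_i^2u_i)$ sum to zero. Then
$$x_1(u_1+u_3)+x_2(u_2+u_3)=0,\qquad x_1^2(u_1+u_3)+x_2^2(u_2+u_3)=0 .$$
The determinant of this system is $x_1x_2(x_1+x_2)=x_1x_2x_3\ne0$, so $u_1=u_2=u_3$. Thus three pairwise aligned points lie in one track.

*Property (b).* Let $(x,y,y')\in Z_0$ be nonzero. If $x=0$, then $y$ or $y'$ is a nonzero element of $\mathcal Y$, and it has at most $d/2-1001b$ zeros among our $d$ places.

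If $x\ne0$, then $xw$ does not vanish at $\mathfrak p_\infty$, whereas every element of $\mathcal Y$ does. So $y$ is a nonzero element of $\mathscr L(G+b\mathfrak p_\infty)$, with at most $d/2+b$ zeros. If, in addition, the element lies in no $T_u$, then $y'-xy\ne0$. But
$$y'-xy\in\mathcal Y+x\mathcal Y\subset\mathscr L(G-1000b\,\mathfrak p_\infty),$$
so $y$ and $y'$ have at most $d/2-1000b$ common zeros.

*Property (c).* The order of $T_u$ divides $m$. If it equals $m$, taking $x=1$ shows that $u\in w+\mathcal Y\subset\mathscr L(G)\setminus\{0\}$. Thus $u$ vanishes at a fraction $\zeta\le\frac12$ of the places, and $\zeta$ is a multiple of $1/d$.

A nonzero $x\in\mathcal X$ vanishes at a fraction at most $\eta$ of the places. At each place, exactly $m/q$ elements of $\mathcal X$ vanish, since evaluation maps $\mathcal X$ onto $\mathbb F_q$. This proves (c).

For $u\in U$, both $x(u-w)$ and $x^2(u-w)$ lie in $\mathcal Y$. Hence all cosets of $T_u$ are lines.

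*Property (d).* These cosets, for $u\in U$, form a $|U|$-regular hypergraph on $Z_0$ with codegrees at most one. In particular, $N\ge2^{d/2}$. Color $Z_0$ with two colors uniformly at random. The number of monochromatic edges through a given point is binomial with mean
$$D=2^{1-m}|U|\ge2^{d/4}\ge N^{1/164}.$$
By Chernoff's bound, for at least half of the colorings, both color classes have at least $N/3$ points and all these numbers equal $(1\pm N^{-1/500})D$. For such a coloring, the matching result covers all but at most $N/20$ points by disjoint monochromatic lines.

There are at most $2^{0.34N}$ choices for the uncovered set together with its coloring. Hence one covered set $Z_0'$ has at least $2^{N/2}$ subsets of the kind required in (d).

Finally, let $Z$ be a disjoint union of $k$ copies of $Z_0$, with $K=0$ between copies. Let $Z'$ be the union of a suitable number of copies of $Z_0'$, which is possible because $N\le k/4$. ∎

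#### 4.3.2. A point set with many optimal partitions

We work in $\mathcal B(0,2)$, since rescaling changes only constants. Set
$$W=10^4m,\qquad\omega=\frac{2W}{(W+m)^2},\qquad\mu=2-\omega,\qquad\theta^2=\tfrac12-10\eta-\omega .$$
Choose vectors $\phi_{z,t}$, for $(z,t)\in Z\times[2m]$, with
$$\langle\phi_{z,t},\phi_{z',t'}\rangle=\mathbf 1_{t=t'}\big(K(z,z')+\mathbf 1_{z=z'}\big).$$
Choose also vectors $a_z$ of norm $\theta$, orthogonal to one another and to all the $\phi_{z,t}$. We identify $(z,t)$ with the point $a_z+\phi_{z,t}$, and call $\{z\}\times[2m]$ the *column* of $z$. From now on, a *line* is a set $L\times\{t\}$, where $L$ is a line of $Z$.

Take $Z''\subset Z\setminus Z'$ with $|Z''|=k-2|Z'|$, and put $Z_1=Z'\cup Z''$. Our weighted point set consists of:

* the *sites* $(Z'\times[2m])\cup(Z''\times[m])$, each of mass $1$;
* the *anchors* $a_z$, for $z\in Z_1$, each of mass $W$.

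The *cost* of a weighted set is its weighted sum of squared distances to its centroid. Cost is superadditive on disjoint sets. A *partition* always has $k$ cells, possibly empty, and its cost is the sum of their costs.

Call a cell *regular* if it is a line, or an anchor together with exactly $m$ sites of its column. Call a partition regular if all its cells are. It then has $k-|Z_1|=|Z'|$ lines. The *pattern* $S(\Pi)$ of any partition $\Pi$ is the set of sites in its cells without an anchor.

For each $i\in[m]$, we may choose a set $S_i$ as in Lemma 4.2(d) and tile $S_i\times\{2i-1\}$ and $(Z'\setminus S_i)\times\{2i\}$ by lines. This leaves exactly $m$ sites in each column. Hence regular partitions have at least $2^{mk/8}$ distinct patterns.

For $p,p'\in Z\times[2m]$, put $J(p,p')=\langle p,p'\rangle-\theta^2-\omega$. On a line, the off-diagonal entries of $J$ lie in $[10\eta,11\eta]$. Its rows have a sum $\lambda$ that is the same for all lines, and $10\eta m\le\lambda\le12\eta m$.

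An anchor with $j$ sites of its column has cost $f(j)=2j-2j/(W+j)$. Here $f'(m)=\mu$, and $f''\asymp m^{-2}$ on $[0,2m]$. Put $\xi=\mu m-f(m)\ge0$.

For a cell $\Gamma$ made of a set $A$ of sites and $h$ anchors, define its *slack* by
$$s(\Gamma)=\operatorname{cost}(\Gamma)-\mu|A|+h\xi+(1-h)\lambda .$$
The total slack $s(\Pi)$ of a partition differs from its cost by a constant. The next lemma thus shows that the optimal partitions are exactly the regular ones.

**Lemma 4.3.** *Regular cells have slack zero, and all other cells have slack $\gtrsim m^{-2}$. Moreover:*

(i) *if $h=0$, then $s(\Gamma)\ge\eta\,\big||A|-m\big|$;*

(ii) *if $h=1$ and exactly $e$ sites of $A$ lie outside the anchor's column, then $s(\Gamma)\ge\eta e/2$;*

(iii) *if $h\ge2$, then $s(\Gamma)\ge\eta(|A|+hm)$.*

*Proof.* (i) We have $s(A)=\lambda-\Psi(A)$, where $\Psi(A)=|A|^{-1}\sum_{p,p'\in A}J(p,p')$ and $\Psi(\emptyset)=0$. Regard the columns, and the copies $T\times\{t\}$ of the tracks of $Z$, as tracks of $Z\times[2m]$. Property (a) still holds. The kernel $J$ has the following bounds:

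* it is at most $2$ on the diagonal, and at most $11\eta$ off it;
* it is negative on distinct points of a column;
* it is at most $-990\eta$ on nonaligned pairs.

Let $l=|A|$. If $l\le m/2$, then $\Psi(A)\le2+5.5\eta m\le\lambda-\eta m$, which suffices. Assume from now on that $l>m/2$.

Suppose first that no track contains more than half of $A$. Given an aligned pair in $A$, at least $l/2$ points of $A$ lie outside its track, and each is nonaligned with at least one member of the pair. So the points having fewer than $l/4$ nonaligned partners are pairwise nonaligned, and there are at most $l/4+1\le l/2$ of them. There are thus at least $l^2/8$ ordered nonaligned pairs. Hence $\Psi(A)\le2+11\eta l-990\eta l/8\le-\eta l$, which again suffices.

Otherwise, some track $T$ has $l_1=|A\cap T|>l/2$. Put $l_2=l-l_1$. By (a), each point of $A\setminus T$ adds at most
$$2\big(11\eta-990\eta(l_1-1)\big)+2+11\eta l_2\le-500\eta l$$
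to the double sum over $A\cap T$. Therefore
$$\Psi(A)\le\Psi(A\cap T)_+-500\eta l_2 .$$
If $T$ is a column, has at most $m/2$ points, or has $\zeta<\frac12-6\eta$, then $\Psi(A\cap T)_+\le2+5.5\eta m\le\lambda-\eta m$.

In the remaining case, $|T|=m$ and $J\ge4\eta$ on $T\times T$. Then $\Psi(A\cap T)_+\le\lambda_T-4\eta(m-l_1)$, where $\lambda_T$ is the common row sum of $J$ on $T$. By (c), either $T$ is a line or $\lambda-\lambda_T\gtrsim1$.

In either case, $s(A)\ge\eta|l_1-m|+500\eta l_2\ge\eta|l-m|$. The same estimates show that $s(A)\gtrsim1$ unless $A$ is a line.

(ii) Let $j=|A|-e$. If $e=0$, the slack is $f(j)-f(m)-\mu(j-m)$. This vanishes for $j=m$ and is $\gtrsim m^{-2}$ otherwise.

If $e\ge26m$, superadditivity and (i) give $s(\Gamma)\ge\eta(e-m)-\lambda\ge\eta e/2$.

If $0<e<26m$, add the $e$ outside sites one at a time. The centroid stays within $0.01$ of the anchor, and each added site is at squared distance $2+2\theta^2$ from the anchor. Each therefore increases the cost by at least $2.5$, so $s(\Gamma)\ge e/2$.

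(iii) The anchors alone cost $(h-1)W\theta^2$. Superadditivity and (i) give
$$s(\Gamma)\ge\eta(|A|-m)-\lambda+(h-1)(W\theta^2-\lambda)\ge\eta(|A|+hm).\qquad∎$$

We record the geometry of a regular partition. The centroid $c_L$ of a line satisfies
$$\|p-c_L\|^2=\mu+\frac\lambda m-\frac2m\sum_{p'\in L}J(p,p')\quad\begin{cases}=\mu-\lambda/m,&p\in L,\\ \ge\mu+\lambda/m,&p\notin L,\end{cases}\tag{8}$$
and $\|c_L\|^2\ge\theta^2+10\eta$. The centroid of the cell of $a_z$ is
$$c_z=a_z+\frac1{W+m}\sum_{t:\ (z,t)\text{ in the cell}}\phi_{z,t}.\tag{9}$$
Thus $\|c_z-a_z\|=o(1)$, and $\|c_z\|^2=\theta^2+2m/(W+m)^2$ depends neither on $z$ nor on the partition.

A site is at squared distance $2$ from the anchor of its column, and $2+2\theta^2$ from the other anchors. An anchor is at squared distance at least $\theta^2-o(1)$ from the centroids of the other cells. Together with (8), this shows that, for every site or anchor $y$,
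$$\|y-\text{any other centroid}\|^2-\|y-\text{its own centroid}\|^2\ge9\eta .\tag{10}$$

#### 4.3.3. Tilting the masses

Let $S$ be the pattern of a regular partition $\Pi_S$, and let $0<\delta\le\eta/12$. Give mass $1+\delta$ to the sites of $S$, and write $\operatorname{cost}_S$ for the resulting cost.

**Lemma 4.4.** *For every partition $\Pi$,*
$$\operatorname{cost}_S(\Pi)-\operatorname{cost}_S(\Pi_S)\ge\tfrac14s(\Pi)+\tfrac{\eta\delta}{4}\,|S\,\triangle\,S(\Pi)| .$$

*Proof.* For a cell $\Gamma$ with tilted centroid $y$, put $E=\Gamma\cap S$ and $D(\Gamma)=\sum_{p\in E}\|p-y\|^2$. Then $\operatorname{cost}_S(\Gamma)\ge\operatorname{cost}(\Gamma)+\delta D(\Gamma)$. We claim that
$$D(\Gamma)\ge(\mu-\eta)|E|+(h-1)(\lambda-\eta m)+\frac\eta2|E|\,\mathbf 1_{h\ge1}-\frac6\eta s(\Gamma).\tag{11}$$
For $h=0$, use $D(\Gamma)\ge\operatorname{cost}(E)$ and apply Lemma 4.3(i) to $E$. For $h\ge2$, the right side is negative by Lemma 4.3(iii).

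For $h=1$, with anchor $a_z$, every site $p\in\Gamma$ of column $z$ satisfies
$$\|p-y\|^2\ge2-2\langle p-a_z,y-a_z\rangle\ge2-8(1+e)/W,$$
because the vectors $\phi_{z,t}$ of one column are orthogonal. The set $E$ contains at least $|E|-e$ and at most $2m$ such sites. Hence $D(\Gamma)\ge(\mu-\eta/2)|E|-3e$, and Lemma 4.3(ii) gives (11).

Sum (11) over the cells, using $\sum(h-1)=-|Z'|$ and $|S|=m|Z'|$. The first two terms add up to $(\mu-\lambda/m)|S|$. By (8), we also have $\operatorname{cost}_S(\Pi_S)=\operatorname{cost}(\Pi_S)+\delta(\mu-\lambda/m)|S|$. Therefore
$$\operatorname{cost}_S(\Pi)-\operatorname{cost}_S(\Pi_S)\ge\tfrac12s(\Pi)+\tfrac{\eta\delta}2|S\setminus S(\Pi)| .$$
The number of cells without an anchor is $|Z'|+\sum_{h\ge2}(h-1)$. Parts (i) and (iii) of Lemma 4.3 then give $|S(\Pi)|\le|S|+s(\Pi)/\eta$. So $|S\triangle S(\Pi)|\le2|S\setminus S(\Pi)|+s(\Pi)/\eta$, and the lemma follows. ∎

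#### 4.3.4. Separating the patterns

Patterns close to $S$ may still yield local minima with very small loss. We exclude them by sparse parity checks, in the manner of [10].

A *check* is a subset of $Z_1\times[2m]$ with at most one element in each column. Draw $\lfloor mk/16\rfloor$ independent checks. In each, every column independently contributes a uniform element with probability $\pi=C\log k/k$. A fixed set of size $j$ meets a random check in an even number of points with probability at most
$$\tfrac12\big(1+e^{-\pi j/m}\big)\le\exp\big(-\tfrac14(1\wedge\pi j/m)\big).$$
It therefore meets all the checks evenly with probability at most $e^{-mk/65}+k^{-Cj/65}$.

There are at most $\binom{2mk}{j}$ sets of size $j$. Take $C$ large and an absolute constant $\alpha>0$ small. A union bound and Chernoff's bound then give checks with two properties:

* each has between $2$ and $2C\log k$ elements;
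* every nonempty set of size at most $\alpha mk$ meets one of them in an odd number of points.

Some vector of parities is shared by at least $2^{mk/16}$ regular patterns. Let $\mathcal S$ consist of all regular patterns with these parities. Then
$$|\mathcal S|\ge2^{mk/16},\qquad|S\triangle S'|\ge\alpha mk\quad\text{for distinct }S,S'\in\mathcal S.\tag{12}$$

We now encode the checks by points of $\mathcal H$. Given a regular partition, put $\sigma_p=1$ if $p$ is a site in an anchored cell, and $\sigma_p=-1$ for every other $p\in Z_1\times[2m]$. Choose distinct numbers $b_z\in k^{-3}[k]$, for $z\in Z_1$.

For each check $T$ and each $\tau\in\{-1,1\}^T$, there is a vector $y$ such that, for all regular partitions,
$$\langle y,c_z\rangle=\begin{cases}b_z\tau_p\sigma_p,&\text{if }p=(z,t)\in T,\\-2k^{-2},&\text{if }T\text{ misses column }z.\end{cases}$$
Indeed, by (9), it suffices to prescribe
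$$\langle y,a_z\rangle=-b_z\tau_p,\qquad\langle y,\phi_p\rangle=2(W+m)b_z\tau_p$$
in the first case, $\langle y,a_z\rangle=-2k^{-2}$ in the second, and $\langle y,\phi_p\rangle=0$ for $p\notin T$. The Gram matrix of the $a_z$ and $\phi_p$ is at least $I/3$, so we can take $\|y\|^2\lesssim m^2k^{-3}=o(1)$.

The anchored centroids have a common norm, smaller by a constant than that of the line centroids. The centroid nearest to $y$ is therefore the $c_z$ that maximizes $b_z\tau_p\sigma_p$. Every other centroid is farther by at least $k^{-3}$ in squared distance.

Sum $\max_{p=(z,t)\in T}b_z\tau_p\sigma_p$ over all $\tau$ with a prescribed product. The result depends only on $\prod_T\tau_p\prod_T\sigma_p$, and its two possible values differ by twice the smallest $b_z$ involved. To see this, flip the sign attached to that smallest coefficient. The maximum changes only when all the other terms are negative.

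For each check, keep the half of the vectors $y$ whose sign product makes this sum larger at the parity prescribed by $\mathcal S$. Call the retained vectors *probes*, counted with multiplicity. There are at most $k^C$ of them.

Suppose that a partition $\Pi$ of the sites, anchors and probes is regular once the probes are removed. Let $\mathcal E(\Pi)$ be the sum of the squared distances from the probes to the centroids $c_L$ or $c_z$ of their cells. We have shown that, for a constant $\mathcal E^*$:

* $\mathcal E(\Pi)=\mathcal E^*$ if $S(\Pi)\in\mathcal S$ and every probe is with its nearest centroid;
* $\mathcal E(\Pi)\ge\mathcal E^*+k^{-3}$ otherwise.

#### 4.3.5. Conclusion

Let $C_2\varepsilon\le\delta\le\eta/12$, where $C_2$ is a large absolute constant. For $S\in\mathcal S$, take the tilted masses of Section 4.3.3 and give each probe mass $\nu=\varepsilon^{2/3}$. The total mass $w_0\asymp mk$ does not depend on $S$. Let $P_S$ be the normalized measure.

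Extend $\Pi_S$ by assigning each probe to its nearest centroid. Let $\Delta(\Pi)$ be the cost of $\Pi$ minus that of $\Pi_S$, for the unnormalized masses. The symbols $s(\Pi)$ and $S(\Pi)$, and the word "regular", refer to the partition with the probes removed. By Lemma 4.4,
$$\Delta(\Pi)\ge\tfrac14s(\Pi)+\tfrac{\eta\delta}4|S\triangle S(\Pi)|-k^C\nu .\tag{13}$$

Adding probes $y_i$ to a cell with centroid $c$ raises its cost by
$$\nu\sum_i\|y_i-c\|^2-\frac{\nu^2\|\sum_i(y_i-c)\|^2}{\text{mass of the enlarged cell}} .$$
Tilting moves the centroids of a regular partition by $O(\delta)$, and does not move them if its pattern is $S$. For regular $\Pi$, we therefore have
$$\Delta(\Pi)\ge\tfrac{\eta\delta}4|S\triangle S(\Pi)|+\nu(\mathcal E(\Pi)-\mathcal E^*)-k^C\big(\nu^2+\nu\delta\,\mathbf 1_{S(\Pi)\ne S}\big).\tag{14}$$

Call $\Pi$ *correct* if it is regular, $S(\Pi)=S$ and $\mathcal E(\Pi)=\mathcal E^*$. Correct partitions have the same anchored cells, including their probes, and their lines have equal costs. Hence $\Delta(\Pi)=0$ for all of them. Every other partition satisfies
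$$\Delta(\Pi)\ge\max\Big(\varepsilon w_0,\ \tfrac{\eta\delta}8|S\triangle S(\Pi)|\Big),\tag{15}$$
provided that $\varepsilon\le k^{-C_1}$ with $C_1$ large. There are three cases.

1. If $\Pi$ is not regular, use (13) and $s(\Pi)\gtrsim m^{-2}$.
2. If $\Pi$ is regular and $\mathcal E(\Pi)>\mathcal E^*$, use (14). The term $\nu k^{-3}$ dominates $k^C\nu^2+\varepsilon w_0$, and $k^C\nu\delta=o(\delta)$.
3. If $\Pi$ is regular, $\mathcal E(\Pi)=\mathcal E^*$ and $S(\Pi)\ne S$, then $|S\triangle S(\Pi)|\ge\alpha mk$ by (12). The error term in (14) is $o(\delta)$, and $\eta\delta\alpha mk/8\ge\varepsilon w_0$ for $C_2$ large.

*Membership in the class.* At a local minimizer of the distortion, every nonempty cell of a Voronoi partition has its code point as its centroid. The loss is then $\Delta(\Pi)/w_0$ for that partition. By (15), $P_S$ is $\varepsilon$-separated, and its optimal codebooks consist of the centroids of correct partitions.

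These centroids are within $k^C\nu$ of the points $c_L$ and $c_z$. So the gap in (10) remains at least $8\eta$ for sites and anchors, and the corresponding gap for probes is at least $k^{-3}/2$.

The function $y\mapsto\|y-c_i\|^2-\|y-c_j\|^2$ is $8$-Lipschitz, and is bounded by $8\|c_i-c_j\|$ on $\mathcal B(0,2)$. It follows that $B\ge\eta$ and that, for $t\le\eta/2$,
$$P_S\{y:d(y,N_{\mathbf c^*})\le t\}\le k^C\nu\,\mathbf 1\{t\ge k^{-3}/16\}.$$
Also $p_{\min}\ge m/w_0\gtrsim1/k$. For $C_1$ large, the margin condition thus holds with radius $\eta/2$. After rescaling, $P_S$ belongs to the required class.

*Reduction to testing.* All the $P_S$ have the same support. Any codebook $\mathbf c$ therefore determines, with a fixed rule for ties, a partition $\Pi$ that does not depend on $S$. Under $P_S$,
$$\ell(\mathbf c)\ge\frac{\Delta(\Pi)}{w_0}\ge\frac{\eta\delta}{8w_0}|S\triangle S(\Pi)| .$$
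By (12), this is $\gtrsim\delta$ for all but at most one $S\in\mathcal S$. Moreover,
$$\mathrm{KL}(P_S^{\otimes n},P_{S'}^{\otimes n})\le n\chi^2(P_S,P_{S'})\le n\delta^2 .$$

For (i), take $\delta=\frac\eta{12}\wedge\frac1{10}\sqrt{mk/n}$. The assumptions ensure that $\delta\ge C_2\varepsilon$. Fano's inequality [19, Chapter 2] and (12) give
$$\mathcal R_n(k,\varepsilon)\gtrsim\delta\asymp1\wedge\sqrt{k\log k/n}.$$

For (ii), take $\delta=C_2\varepsilon$ and two elements of $\mathcal S$. The two error probabilities of any test sum to at least $\frac12e^{-n\delta^2}$ [19, Chapter 2]. Hence $\mathcal R_n(k,\varepsilon)\gtrsim\varepsilon e^{-C_2^2n\varepsilon^2}$. ∎

### 4.4. Proof of Proposition 3.1

Use the configuration of Section 4.3.2, but quantize with $k'=|Z'|/m$ code points. Then $k'\to\infty$ with $k$, and $m\asymp\log k'$. Identify $Z'$ with the sites $Z'\times\{1\}$, and put $\beta^2=\eta/2$. Let $P$ be uniform on $Z'\times\{-\beta,\beta\}\subset\mathcal H\oplus\mathbb R$.

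Give unit mass to these points. A cell $\Gamma=(A_+\times\{\beta\})\cup(A_-\times\{-\beta\})$ satisfies
$$\begin{aligned}\operatorname{cost}(\Gamma)&\ge\operatorname{cost}(A_+)+\operatorname{cost}(A_-)+\beta^2\big(|\Gamma|-\big||A_+|-|A_-|\big|\big)\\&\ge(\mu+\beta^2)|\Gamma|-2\lambda+\tfrac12\big(s(A_+)+s(A_-)\big),\end{aligned}$$
by Lemma 4.3(i). The value $(\mu+\beta^2)|\Gamma|-2\lambda$ is attained exactly when $A_+$ and $A_-$ are lines with the same centroid. By linear independence, they are then the same line.

The optimal partitions thus correspond to the tilings of $Z'$ by lines. By (8), the margin condition holds with $B,r_0\gtrsim1$ and $p_{\min}=1/k'$. After rescaling, $P\in\mathcal D_{k'}(\varepsilon)$ for some $\varepsilon>0$.

There are finitely many partitions. So, with probability tending to one, the empirically optimal partition also comes from a tiling. For any tiling, let $\hat p_L$ and $\hat c_L$ be the empirical masses and centroids of its cells, and let $c_L$ be their true centroids. By (8), every support point is at the same squared distance from its true centroid. The empirical cost of the tiling therefore equals
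$$\mu-\frac\lambda m+\beta^2-\sum_L\hat p_L\|\hat c_L-c_L\|^2 .$$
Hence $\hat{\mathbf c}_n$ selects a tiling that maximizes the last sum. With probability tending to one, its Voronoi cells are those of this tiling, and its loss $\sum_L\|\hat c_L-c_L\|^2/k'$ is at least half of the maximum.

Put $Y_z=P_n\{(z,\beta)\}-P_n\{(z,-\beta)\}$. Each set $S$ in Lemma 4.2(d) is a union of lines of some tiling. For that tiling, keeping only the last coordinate and applying the Cauchy–Schwarz inequality gives
$$\sum_L\hat p_L\|\hat c_L-c_L\|^2\ge\beta^2\Big(\sum_L\Big|\sum_{z\in L}Y_z\Big|\Big)^2\ge\beta^2\Big(\sum_{z\in S}Y_z\Big)^2 .$$

The vector $\sqrt{n|Z'|}\,(Y_z)_z$ converges in distribution to a standard Gaussian vector $(G_z)_z$. There are at least $2^{|Z'|/2}$ sets $S$, so a greedy selection gives $e^{\Omega(|Z'|)}$ of them at mutual Hamming distance $\Omega(|Z'|)$. Sudakov's inequality then yields $\mathbb E\max_S\sum_{z\in S}G_z\gtrsim|Z'|$. By Fatou's lemma,
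$$\liminf_{n\to\infty}n\,\mathbb E\ell(\hat{\mathbf c}_n)\gtrsim\frac1{|Z'|}\,\mathbb E\max_S\Big(\sum_{z\in S}G_z\Big)^2\gtrsim|Z'|\asymp k'\log k' .\qquad∎$$
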